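\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\fr}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal estimates of Bergman kernels]
{Optimal uniform estimates of Bergman kernels for semi-positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

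\begin{document}

\begin{abstract}
Let $L$ be a line bundle on a compact complex manifold, with semi-positive
curvature of class $\Cc^\alpha$, $0<\alpha\le2$. We show that the error in
Tian's theorem for $L^p$ at a point $x$ is at most a constant times
$\min\{(p\lambda_1(x))^{-\alpha/2},p^{-\alpha/(2+\alpha)}\}$, where
$\lambda_1$ is the smallest eigenvalue of the curvature. This bound is
optimal. It needs no ampleness, K\"ahler or finite type assumption. When the
curvature is bounded below by $\zeta>0$, it replaces the factor
$\zeta^{-6n-9}$ in an estimate of Dinh, Ma and Nguy\^en by $\zeta^{-1}$.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32A25 (32L05, 32U15).

\section{Introduction}

Let $L$ be a holomorphic line bundle on a compact connected complex manifold
$X$ of dimension $n$. Choose a smooth Hermitian form $\theta$ on $X$, and a
smooth metric $h_0$ on $L$ with first Chern form $\omega_0$. We consider metrics
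$h=e^{-2\phi}h_0$ of class $\Cc^2$ such that
$$\omega:=\omega_0+\ddc\phi\ \ge 0,\qquad\text{where }\ddc=\tfrac i\pi\partial\dbar .$$
The metric $h$ and the volume form $dV:=\theta^n/n!$ define an $L^2$-norm
$\|\cdot\|$ on sections of $L^p$. On the diagonal, the Bergman kernel is
$$P_p(x,x)=\sup\big\{|s(x)|^2:\ s\in H^0(X,L^p),\ \|s\|\le1\big\}.$$
Let $\lambda_1(x)\le\dots\le\lambda_n(x)$ be the eigenvalues of $\omega$ with
respect to $\theta$, and put $b_0:=\omega^n/\theta^n=\lambda_1\cdots\lambda_n$.
For $\alpha>0$, let $k$ be the integer with $k<\alpha\le k+1$, and let
$\Cc^\alpha$ mean $\Cc^{k,\alpha-k}$ when applied to $\omega$. Thus $\alpha=2$
corresponds to $\Cc^{1,1}$. Set $|\omega|_0:=1+\sup\lambda_n$ and
$|\omega|_\alpha:=|\omega|_0+\|\omega\|_{\Cc^\alpha}$.

For smooth $\omega>0$, Tian's theorem \cite{Tian} says that $p^{-n}P_p(x,x)$
tends to $b_0(x)$. There is in fact a full expansion in powers of $1/p$, see
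\cite{Catlin,Zelditch,MM}. Motivated by the regularization of singular metrics
in their work on Fekete points \cite{DMNFekete}, Dinh, Ma and Nguy\^en asked how
the error depends on the positivity of $\omega$. For $\theta$ K\"ahler, $\phi$
of class $\Cc^{n+6}$, $\omega\ge\zeta\theta$ with $0<\zeta\le 1$, and $\zeta p$
large, their main theorem gives
\begin{equation}\label{e:DMN}
\big|p^{-n}P_p(x,x)-b_0(x)\big|\le
c\,\big(1+\|d\phi\|_{\Cc^{n+5}}\big)^{8n+30}\,\zeta^{-6n-9}\,p^{-1},
\end{equation}
see \cite[Theorem 1.1 and Corollary 1.2]{DMN}. Our main result is the optimal
estimate of this kind. It involves the positivity of $\omega$ only at the point
$x$, and it remains valid where $\omega$ degenerates.

\begin{theorem}\label{t:main}
Let $0<\alpha\le2$ and $M\ge1$. There is $c>0$, depending only on
$X,\theta,L,\alpha,M$, such that if $\omega\ge0$ and $|\omega|_\alpha\le M$, then
for all $p\ge1$ and $x\in X$,
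\begin{equation}\label{e:main}
\big|p^{-n}P_p(x,x)-b_0(x)\big|\le
c\,\min\Big\{\big(p\lambda_1(x)\big)^{-\alpha/2},\ p^{-\alpha/(2+\alpha)}\Big\}.
\end{equation}
\end{theorem}

The case $\alpha=2$ has the following consequence.

\begin{corollary}\label{c:smooth}
For every smooth semi-positive line bundle on a compact complex manifold,
$p^{-n}P_p(x,x)=\omega(x)^n/\theta(x)^n+O(p^{-1/2})$ uniformly on $X$.
\end{corollary}

Under the positivity assumption of \cite{DMN}, we can make the dependence on the
metric explicit, and the constant no longer depends on $L$.

\begin{theorem}\label{t:zeta}
Let $0<\alpha\le2$. There is $c>0$, depending only on $X,\theta,\alpha$, such that
if $\omega\ge\zeta\theta$ with $\zeta>0$, then for all $p\ge1$ and $x\in X$,
\begin{equation}\label{e:zeta}
\big|p^{-n}P_p(x,x)-b_0(x)\big|\le
c\,|\omega|_0^{n-1}|\omega|_\alpha\,(\zeta p)^{-\alpha/2}.
\end{equation}
If moreover $\varepsilon:=|\omega|_\alpha\,\zeta^{-1}(\zeta p)^{-\alpha/2}\le1$,
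the left hand side is at most $c\,\varepsilon\, b_0(x)$.
\end{theorem}

In particular, \eqref{e:DMN} holds for $\phi\in\Cc^4$ and all $p$, with right
hand side $c(1+\|d\phi\|_{\Cc^3})^n\zeta^{-1}p^{-1}$. We show in
Section~\ref{s:optimal} that \eqref{e:main} is attained, up to a constant, for
all $p$ and all values of $\lambda_1(x)$ in $[0,1/2]$. The rate in
Corollary~\ref{c:smooth} and the exponents in \eqref{e:zeta} cannot be improved
either. With more regularity, the whole expansion holds as soon as
$\lambda_1(x)\gg p^{-1/2}$.

\begin{theorem}\label{t:expansion}
Let $\alpha\ge2$ and $M\ge1$. There is $c>0$, depending only on
$X,\theta,L,\alpha,M$, such that if $\omega\ge0$ and $|\omega|_\alpha\le M$, then
for all $p\ge1$ and all $x$ with $\lambda_1(x)>0$,
$$\Big|p^{-n}P_p(x,x)-\sum_{0\le j<\alpha/2}b_j(x)p^{-j}\Big|\le
c\,\lambda_1(x)\big(p\lambda_1(x)^2\big)^{-\alpha/2}.$$
\end{theorem}

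The numbers $b_j(x)$ are defined in \eqref{e:bj} from the jets of $\omega$ and
$\theta$ at $x$. For smooth $\omega>0$ they are the usual coefficients, by
uniqueness of asymptotic expansions.

Let us compare with other results. For positive metrics of class $\Cc^3$, Coman,
Ma and Marinescu \cite{CMM} bound the relative error by a constant times
$\varepsilon^{2/9}$. Here $\varepsilon$ is as in Theorem~\ref{t:zeta} with
$\alpha=p=1$, and with the $\Cc^3$-norm of the metric in place of $|\omega|_1$.
B\l ocki and Darvas \cite{BD} obtain upper and lower bounds, up to multiplicative
constants, when $\omega$ is merely bounded above and below. See
\cite{Testorf,Wang,Zhou} for estimates in terms of the Riemannian curvature of
$\omega$.

For semi-positive metrics, the spectral gap used in \cite{DMN} can fail
\cite{Donnelly}. Berman \cite{Berman} and Hsiao and Marinescu \cite{HM} proved the
expansion on compact subsets of $\{\omega>0\}$ which avoid a base locus. At
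degenerate points satisfying finite type conditions, expansions are due to
Marinescu and Savale \cite{MS} for curves and to Chiang \cite{Chiang} in higher
dimension. They are more precise than \eqref{e:main} at such points. To our
knowledge, no rate valid on all of $X$ was known for a general semi-positive
metric.

We use peak sections \cite{Tian} and an approximate reproducing kernel, in the
spirit of \cite{BBS,HKSX}. Glaeser's inequality \cite{Glaeser} identifies the
scale on which $\omega$ is comparable with $\omega(x)$. As in \cite{Berman,HM}, a
fixed K\"ahler current supplies the positivity needed to solve the
$\dbar$-equation. When $L$ is not ample, the poles of this current cost a power of
$p$, and a direct argument gives only $(\log p/p)^{1/2}$ in
Corollary~\ref{c:smooth}. We remove the logarithm with a barrier built along a
holomorphic disc on which $\omega$ almost vanishes.

Section~\ref{s:local} contains the local estimates. The three theorems are proved
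in Section~\ref{s:global}, and the examples are in Section~\ref{s:optimal}. The
letter $c$ denotes positive constants whose value may vary.

\section{Local study of the problem}\label{s:local}

In this section $\alpha>0$ is arbitrary, $\omega\ge0$ and $|\omega|_\alpha\le M$.
All constants depend only on $X,\theta,\alpha$. By elliptic regularity, $\phi$ is
of class $\Cc^{k+2}$.

Fix $x\in X$ and write $\lambda_j,b_0$ for $\lambda_j(x),b_0(x)$. Compose a chart
from a fixed finite atlas with an affine map belonging to a fixed compact set. We
obtain coordinates $z$ centered at $x$, defined near $\{|z|\le r_0\}$ with
$r_0\le1$ independent of $x$, such that
$$\theta(x)=\tfrac i2\sum dz_j\wedge d\ov z_j,\qquad
\omega(x)=\tfrac i2\sum\lambda_j\,dz_j\wedge d\ov z_j .$$
Write the squared norm of a holomorphic frame of $L$ as $e^{-\pi\varphi}$, so that
$\omega=\frac i2\partial\dbar\varphi$. Let
$H_z(\xi):=\sum\varphi_{j\bar l}(z)\xi_j\ov\xi_l$. The map $z\mapsto H_z$ has
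$\Cc^\alpha$-norm at most $cM$. We denote by $H^{[j]}_z$ its homogeneous Taylor
term of degree $j$ at $0$. Let $\kappa$ be the density of $dV$ with respect to the
Lebesgue measure. Then $\kappa(0)=1$, and each derivative of $\log\kappa$ is
uniformly bounded. Set
\begin{equation}\label{e:param}
\beta:=\min(\alpha,2),\qquad R:=(\lambda_1/M)^{1/\beta}\le1,\qquad
T:=R\sqrt{p\lambda_1},\qquad \mu:=(M^2p^{-\beta})^{1/(2+\beta)}.
\end{equation}
We will use the identities
\begin{equation}\label{e:ident}
\mu=M(p\mu)^{-\beta/2},\qquad T^2=(\lambda_1/\mu)^{1+2/\beta}=MpR^{2+\beta},
\qquad \lambda_1T^{-\beta}=M(p\lambda_1)^{-\beta/2}.
\end{equation}
The number $T$ will play the role that $\sqrt p$ has for a fixed positive metric.

\begin{proposition}\label{p:glaeser}
For $|z|\le r_0$ and $\xi\in\C^n$, we have
\begin{equation}\label{e:gl1}
H_z(\xi)\le c\big(H_0(\xi)+M|z|^\beta|\xi|^2\big).
\end{equation}
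If $\lambda_1>0$, then for $1\le j\le k$,
\begin{equation}\label{e:gl2}
|H^{[j]}_z(\xi)|\le c\Big(\frac{|z|}R\Big)^jH_0(\xi),\qquad\text{and}\qquad
\Big|H_z(\xi)-\sum_{l=0}^kH^{[l]}_z(\xi)\Big|\le c\Big(\frac{|z|}R\Big)^\alpha H_0(\xi).
\end{equation}
In particular, there is a constant $0<c_0\le r_0/2$ such that
\begin{equation}\label{e:gl3}
H_z\ge\tfrac12H_0\qquad\text{for }|z|\le2c_0R .
\end{equation}
\end{proposition}

\begin{proof}
Let $|\xi|=1$ and $g(z):=H_z(\xi)\ge0$, so that $\lambda_1\le g(0)\le M$.
If $\beta\le1$, then \eqref{e:gl1} is clear. If $\beta>1$, then
$$0\le g(z)\le g(0)+dg(0)\cdot z+cM|z|^\beta .$$
Take $z$ of length $r_0(g(0)/M)^{1/\beta}$ in the direction of $-\nabla g(0)$. This gives
Glaeser's inequality
$$|dg(0)|\le cM^{1/\beta}g(0)^{1-1/\beta},$$
which also holds when $g(0)=0$, since $0$ is then a minimum of $g$. With Young's
inequality, we get \eqref{e:gl1}. We also get $|dg(0)|\le cg(0)/R$, which is the
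case $j=1$ of \eqref{e:gl2}. The other estimates in \eqref{e:gl2} follow from
Taylor's formula, because $M\le g(0)R^{-t}$ for all $t\ge\beta$.
\end{proof}

The next bound is an anisotropic form of a known argument, see
\cite{Berndtsson,BD}.

\begin{proposition}\label{p:rough}
We have $p^{-n}P_p(x,x)\le c\min\big\{|\omega|_0^n,\ \prod_j(\lambda_j+\mu)\big\}$.
\end{proposition}

\begin{proof}
Let either $a_j=|\omega|_0$ for all $j$, or $a_j=\lambda_j+\mu$ for all $j$. Since
$pa_j\ge1$, the ellipsoid $\mathcal E:=\{p\sum a_j|z_j|^2<r_0^2\}$ lies in the
chart. For $z\in\mathcal E$ and $t\in\C$ with $|t|\le1$, we have
$pH_{tz}(z)\le c$. This is obvious for the first choice. For the second it follows
from \eqref{e:gl1}, since $M|z|^\beta\le M(p\mu)^{-\beta/2}=\mu$.

So $t\mapsto p\varphi(tz)$ has bounded Laplacian, and its mean on $\{|t|=1\}$ is
at most $p\varphi(0)+c$. Let $s\in H^0(X,L^p)$. As $\log|s|^2+\pi p\varphi$ is
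plurisubharmonic (p.s.h.), the mean of $\log|s(tz)|^2$ on $\{|t|=1\}$ is at least
$\log|s(x)|^2-c$. By Jensen's inequality, the mean of $|s(tz)|^2$ is at least
$c^{-1}|s(x)|^2$. Integrating over $z\in\mathcal E$, we obtain
$|s(x)|^2\le cp^na_1\cdots a_n\|s\|^2$.
\end{proof}

Using \eqref{e:ident}, and treating separately the cases $\mu\le|\omega|_0$ and
$\mu>|\omega|_0$, we deduce that for any constant $T_1$,
\begin{align}
\lambda_1\le c\mu\quad\text{and}\quad
p^{-n}P_p(x,x)+b_0&\le c\,\mu\,|\omega|_0^{n-1}&&\text{if }T\le T_1,\label{e:smallT}\\
p^{-n}P_p(x,x)&\le c\,b_0&&\text{if }T\ge1.\label{e:largeT}
\end{align}
In \eqref{e:smallT}, $c$ also depends on $T_1$.

Assume now that $\lambda_1>0$, and introduce the coordinates
$w_j:=\sqrt{p\lambda_j}\,z_j$. They satisfy
\begin{equation}\label{e:zw}
|z|\le R|w|/T .
\end{equation}
We write $B(t):=\{|w|<t\}$, and $dw$ for the Lebesgue measure in $w$. Let
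$dV_*:=p^nb_0\,dV$, which equals $\kappa\,dw$ in the chart, and let $\|\cdot\|_*$
be the corresponding $L^2$-norm.

\begin{proposition}\label{p:frame}
There are constants $0<\eta<1/4$ and $K,T_0\ge1$ with the following property. Let
$T\ge T_0$ and $\tau:=T^\eta$. Then $B(4\tau)\subset\{|z|<c_0R\}$, and $L^p$ has a
holomorphic frame $\fr$ on $B(3\tau)$ such that $|\fr(x)|=1$ and, on $B(2\tau)$,
\begin{equation}\label{e:density}
c^{-1}\le|\fr|^2\kappa\,e^{\pi|w|^2}\le c,\qquad
|\fr|^2\kappa\,e^{\pi|w|^2}=\sum_{j=0}^kq_j+O\big(T^{-\alpha}(1+|w|)^K\big).
\end{equation}
Here $q_0=1$, and $q_j$ is a real polynomial in $(w,\ov w)$ of degree at most $3j$.
It has the parity of $j$, its coefficients are $O(T^{-j})$, and $p^{j/2}q_j$ does
not depend on $p$.
\end{proposition}

\begin{proof}
The inclusion follows from \eqref{e:zw}. Let $\Phi(w):=p\varphi(z)$. For
$1\le j\le k$, let $Q_j$ be the Taylor term of degree $j+2$ of $\Phi$ at $0$, with
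its holomorphic and antiholomorphic monomials removed. Then $p^{j/2}Q_j$ does not
depend on $p$. The Levi form of $Q_j$ is $pH^{[j]}$, while $pH_0$ is the Euclidean
form in $w$. By \eqref{e:gl2} and \eqref{e:zw}, the coefficients of $Q_j$ are
$O(T^{-j})$, and $u:=\Phi-|w|^2-\sum Q_j$ satisfies
$$|i\partial\dbar u|\le cT^{-\alpha}|w|^\alpha\quad\text{on }B(4\tau).$$

The radial homotopy formula gives a real continuous $1$-form $\vartheta$ with
$d\vartheta=i\partial\dbar u$ and $|\vartheta|\le cT^{-\alpha}|w|^{\alpha+1}$. Its
component $\vartheta^{0,1}$ is $\dbar$-closed. Put $K_1:=\alpha+n+2$. H\"ormander's
theorem \cite[Theorem 4.4.2]{Hormander}, with the weight $K_1\log(1+|w|^2)$, gives
$v$ with $\dbar v=\vartheta^{0,1}$ and
$$\int_{B(4\tau)}|v|^2(1+|w|^2)^{-K_1-2}dw\le
\int_{B(4\tau)}|\vartheta^{0,1}|^2(1+|w|^2)^{-K_1}dw\le cT^{-2\alpha}.$$
The function $v$ is continuous, and $|v(w)|$ is bounded by a constant times the sum
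of $\|v\|_{L^2}$ and $\|\dbar v\|_{L^\infty}$ on the unit ball centered at $w$. Hence
$E:=2\im(v-v(0))$ satisfies $|E|\le cT^{-\alpha}(1+|w|)^{K_1+2}$ on $B(3\tau)$.
Moreover $i\partial\dbar E=d\vartheta$, so $u-E$ is pluriharmonic. Therefore there
is a holomorphic frame with
$$|\fr|^2=\exp\Big(-\pi\big(|w|^2+\textstyle\sum Q_j+E\big)\Big).$$

Next, $\log\kappa=\sum_{j=1}^k\ell_j+O((|w|/T)^{k+1})$, where $\ell_j$ is
homogeneous of degree $j$ in $(w,\ov w)$. By \eqref{e:zw}, its coefficients are
$O(T^{-j})$, and $p^{j/2}\ell_j$ does not depend on $p$. For $\eta$ small, $E$, the
$Q_j$, the $\ell_j$ and the last remainder are bounded on $B(2\tau)$. Let $q_j$ be
the coefficient of $t^j$ in $\exp\sum_lt^l(\ell_l-\pi Q_l)$. Expanding the
exponential and using $k+1\ge\alpha$, we get \eqref{e:density}.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\C^n,e^{-\pi|w|^2}dw)$ onto the
holomorphic functions. It maps polynomials in $(w,\ov w)$ to holomorphic polynomials,
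preserves parity and does not increase the degree. Define
$$f_0:=1,\qquad f_j:=-\sum_{l=1}^j\Pi(q_lf_{j-l})\quad(1\le j\le k),\qquad
f:=\sum_{j=0}^kf_j .$$
Then $f_j$ has the parity of $j$, its coefficients are $O(T^{-j})$, and
$p^{j/2}f_j$ does not depend on $p$. Put
\begin{equation}\label{e:bj}
b_j:=b_0\,p^j\re f_{2j}(0),\qquad
\Sigma_p:=\sum_{0\le j<\alpha/2}b_jp^{-j}=b_0\re f(0).
\end{equation}
The numbers $b_j$ do not depend on $p$, and
\begin{equation}\label{e:bjbound}
|b_j|p^{-j}\le c\,b_0T^{-2j}.
\end{equation}
Both sides of \eqref{e:bjbound} are proportional to $p^{-j}$, so it holds for all
$T>0$. Note that $\Sigma_p=b_0$ when $\alpha\le2$.

Let $0\le\chi\le1$ be a smooth function with compact support in $B(2\tau)$, equal to
$1$ on $B(\tau)$, with gradient in $w$ bounded by $2$. By \eqref{e:gl3} and
\eqref{e:density}, and since $\pi-1>2$, we have
\begin{equation}\label{e:tail}
|\dbar\chi|_{p\omega}\le c,\qquad
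\int_{B(2\tau)}|f\fr|^2e^{|w|^2}dV_*\le c,\qquad
\int_{B(2\tau)\setminus B(\tau)}|f\fr|^2e^{|w|^2}dV_*\le ce^{-2\tau^2}.
\end{equation}
The problem now reduces to approximating $\chi f\fr$ by a global holomorphic section.

\begin{proposition}\label{p:reduction}
Let $T\ge T_0$. If there is $s\in H^0(X,L^p)$ with
$\|s-\chi f\fr\|_*\le AT^{-\alpha}$, then
$$\big|p^{-n}P_p(x,x)-\Sigma_p\big|\le c(1+A)\,b_0T^{-\alpha}.$$
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle_B$ and $\|\cdot\|_B$ refer to
$L^2(B(\tau),|\fr|^2\kappa\,dw)$. We claim that for holomorphic $g$ in this space,
\begin{equation}\label{e:reproduce}
\big|\langle g,f\rangle_B-g(0)\big|\le cT^{-\alpha}\|g\|_B .
\end{equation}
Put $J:=\sum_{j+l\le k}q_jf_l$. By construction, $\Pi J=1$. The products $q_jf_l$
with $j+l>k$ have coefficients $O(T^{-\alpha})$. So \eqref{e:density} and the
Cauchy--Schwarz inequality give
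$$\langle g,f\rangle_B=\int_{B(\tau)}g\,\ov J\,e^{-\pi|w|^2}dw+O(T^{-\alpha})\|g\|_B .$$
By circular symmetry, we can replace $g$ in this integral by its Taylor polynomial
$g_0$ of degree $3k$, whose coefficients are $O(\|g\|_B)$. Extending the integral to
$\C^n$ changes it by $O(e^{-\tau^2})\|g\|_B$. The integral over $\C^n$ equals
$\int g_0\,\ov{\Pi J}\,e^{-\pi|w|^2}dw=g(0)$. This proves \eqref{e:reproduce}.

Let $F:=\|f\|_B^2$. For $T_0$ large, $c^{-1}\le F\le c$. Taking $g=f$ in
\eqref{e:reproduce} gives $f(0)=F+O(T^{-\alpha})$. For any $g$, we also obtain
\begin{equation}\label{e:eval}
|g(0)|\le(F^{1/2}+cT^{-\alpha})\|g\|_B .
\end{equation}
The quotient $P_p(x,x)/(p^nb_0)$ is the supremum of $|g(0)|^2/\|s'\|_*^2$ over the
non-zero $s'\in H^0(X,L^p)$, where $s'=g\fr$ on $B(\tau)$. By \eqref{e:eval}, it is
at most $F+cT^{-\alpha}$.

Now write the given section as $s=g\fr$ on $B(\tau)$, and put
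$\epsilon:=(1+A)T^{-\alpha}$. Applying \eqref{e:eval} to $g-f$ gives
$|g(0)|\ge F-c\epsilon$. By \eqref{e:tail}, $\|s\|_*\le F^{1/2}+c\epsilon$. So the
quotient is at least $F-c\epsilon$. Since $\Sigma_p=b_0(F+O(T^{-\alpha}))$, the
proposition follows.
\end{proof}

\section{Uniform estimates on the manifold}\label{s:global}

Let $\Ric$ be the first Chern form of $K_X^*$ for the metric induced by $\theta$. We
use the H\"ormander--Demailly estimate \cite[Th\'eor\`emes 4.1 and 5.1]{Demailly82}
for $n$-forms with values in $L^p\otimes K_X^*$, in the following form.

\smallskip
\emph{Let $Y\subset X$ be an open set admitting a complete K\"ahler metric, and let
$\Psi\in\Cc^2(Y)$ satisfy $\Theta:=p\omega+\Ric+\ddc\Psi>0$. Let $\sigma$ be a
holomorphic section of $L^p$ on an open subset of $Y$, and let $\chi_1$ be a $\Cc^1$
function with compact support in this subset. Then there is a section $u$ on $Y$ such
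that $\chi_1\sigma-u$ is holomorphic and}
\begin{equation}\label{e:HD}
\int_Y|u|^2e^{-2\Psi}dV_*\le c\int_Y|\dbar\chi_1|_\Theta^2\,|\sigma|^2e^{-2\Psi}dV_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:zeta}]
Take $M=|\omega|_\alpha$, and note that $\beta=\alpha$. Choose $\delta>0$ with
$\Ric\ge-\delta\theta/2$. If $\zeta p\le\delta$, then \eqref{e:zeta} follows from the
bound $p^{-n}P_p(x,x)+b_0\le c|\omega|_0^n$ of Proposition~\ref{p:rough}. If
$T\le T_0$, it follows from \eqref{e:smallT}, because
$\mu=M(p\mu)^{-\alpha/2}\le cM(p\lambda_1)^{-\alpha/2}$.

Assume that $\zeta p\ge\delta$ and $T\ge T_0$. Smoothing $\phi$ shows that $X$ is
K\"ahler, and we have $p\omega+\Ric\ge p\omega/2$. Apply \eqref{e:HD} with $Y=X$,
$\Psi=0$ and $\chi_1\sigma=\chi f\fr$. By \eqref{e:tail},
$\|u\|_*\le ce^{-\tau^2}\le cT^{-\alpha}$. Proposition~\ref{p:reduction} and
\eqref{e:ident} give
\begin{equation}\label{e:relative}
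\big|p^{-n}P_p(x,x)-b_0\big|\le c\,b_0T^{-\alpha}
=c\,\lambda_2\cdots\lambda_n\,M(p\lambda_1)^{-\alpha/2},
\end{equation}
which implies \eqref{e:zeta}.

For the last assertion, observe that $T^{-\alpha}\le\varepsilon$ and
$(\zeta p)^{-\alpha/2}\le\varepsilon$. So \eqref{e:relative} applies when
$\varepsilon$ is smaller than some constant. For the remaining values
$\varepsilon\le1$, we have $T\ge1$ and we use \eqref{e:largeT}.
\end{proof}

For the rest of this section, $\alpha>0$ is arbitrary, $\omega$ is only
semi-positive, and constants may also depend on $L$, $h_0$ and $M$. The key statement
is the following.

\begin{theorem}\label{t:key}
There are $T_1,c>0$ such that $|p^{-n}P_p(x,x)-\Sigma_p|\le c\,\lambda_1T^{-\alpha}$
whenever $T\ge T_1$.
\end{theorem}

We will increase $T_1$ several times. Since $T^2\le Mp$, this also makes $p$ as large
as we wish. Fix $\nu\ne1$ with $\beta/2<\nu<\beta$, and normalize $\phi$ by
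$\sup\phi=0$. The Schauder estimates for the operator
$\phi\mapsto\operatorname{tr}_\theta\ddc\phi$, whose kernel consists of the constants,
give
\begin{equation}\label{e:schauder}
\|\phi\|_{\Cc^{2+\nu}}\le c .
\end{equation}

As $\lambda_1(x)>0$, we have $\int_X\omega^n>0$. Approximate $\phi$ in $\Cc^2$ by
smooth functions. This shows that $c_1(L)$ is nef and, by the holomorphic Morse
inequalities \cite{Demailly85}, that $L$ is big. Hence $X$ is bimeromorphic to a
K\"ahler manifold. Call an irreducible subvariety $V$ of positive dimension
\emph{null} if $\int_V\omega_0^{\dim V}=0$, and let $Z$ be the union of all null
subvarieties. We use the following result of Collins and Tosatti
\cite[Theorem 1.1 and \S2]{CT}, which includes a theorem of Boucksom \cite{Boucksom}.

\smallskip
\emph{For a nef class of positive volume on a compact manifold bimeromorphic to a
K\"ahler manifold, $Z$ is a proper analytic subset, and the class contains a K\"ahler
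current with analytic singularities exactly along $Z$.}
\smallskip

So there is a function $\psi\le-1$, independent of $h$, which is smooth on
$Y:=X\setminus Z$, tends to $-\infty$ along $Z$, and satisfies
$\omega_\psi:=\omega_0+\ddc\psi\ge c^{-1}\theta$. If $Z\ne\varnothing$, the
\L ojasiewicz inequality gives $\psi\ge c\log\dist(\cdot,Z)-c$. For a large constant
$A$, we have on $Y$
$$A\omega_\psi-\ddc\log(-\psi)\ge\omega_\psi+d\log(-\psi)\wedge d^c\log(-\psi).$$
The left hand side is therefore a complete K\"ahler metric on $Y$.

Fix $m$ with $m\omega_\psi+\Ric\ge\theta$, and take $\Psi=m(\psi-\phi)$ in
\eqref{e:HD}. For $p\ge2m$ we have $\Theta\ge p\omega/2+\theta$. By
\eqref{e:schauder}, $\Psi\le c$ and $\Psi\ge m\psi$. Square integrable holomorphic
sections extend across $Z$. We conclude that there is a constant $N$ with the following
property. If $\dist(\supp\chi_1,Z)\ge\epsilon$ with $0<\epsilon\le1$, then there is
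$s\in H^0(X,L^p)$ with
\begin{equation}\label{e:global}
\|s-\chi_1\sigma\|_*^2\le c\,\epsilon^{-N}\int|\dbar\chi_1|^2_{p\omega+\theta}\,|\sigma|^2dV_* .
\end{equation}
When $Z=\varnothing$, we can take $\epsilon=1$.

Let $V$ be null. By Stokes' formula, $\int_V\omega^{\dim V}=0$. As $\omega\ge0$, it
follows that
\begin{equation}\label{e:null}
\omega|_{T_yV}\ \text{ is degenerate at every regular point $y$ of $V$.}
\end{equation}
In particular, $\omega$ is degenerate at every point of $Z$.

\begin{proof}[Proof of Theorem \ref{t:key} in two easy cases]
Suppose first that $n\ge2$ and $\lambda_2\le T^{-\alpha}$. By \eqref{e:largeT} and
\eqref{e:bjbound}, both $p^{-n}P_p(x,x)$ and $|\Sigma_p|$ are at most
$cb_0\le c\lambda_1T^{-\alpha}$, and we are done.

Suppose next that $Z=\varnothing$ or $\tau\ge\log p$. By \eqref{e:gl3}, $Z$ does not
meet $\{|z|\le2c_0R\}$. Hence $\dist(\supp\chi,Z)\ge R/c\ge1/(cp)$. Apply
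\eqref{e:global} to $\chi f\fr$ and use \eqref{e:tail}. If $Z=\varnothing$, we get
$\|s-\chi f\fr\|_*^2\le ce^{-2\tau^2}$. If $\tau\ge\log p$, we get
$$\|s-\chi f\fr\|_*^2\le cp^Ne^{-2\tau^2}\le ce^{N\tau-2\tau^2}.$$
Both bounds are $O(T^{-2\alpha})$. We conclude with Proposition~\ref{p:reduction},
since $b_0\le c\lambda_1$.
\end{proof}

When $n=1$, the set $Z$ is empty. So it remains to treat the case
\begin{equation}\label{e:hard}
n\ge2,\qquad T_1\le T\le(\log p)^{1/\eta},\qquad\lambda_2\ge(\log p)^{-\alpha/\eta}.
\end{equation}
Here the Gaussian decay on $B(2\tau)$ need not compensate for the loss
$\epsilon^{-N}$. However, $\omega(x)$ now has only one small eigenvalue. This lets us
gain a large power of $p$ on a larger domain.

\begin{proposition}\label{p:barrier}
Assume \eqref{e:hard} with $T_1$ large. There are a pseudoconvex domain $U$ with
$B(2\tau)\subset U\Subset\{|z|<r_0\}$, a function $\rho\in\Cc^2(\ov U)$ and a number
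$\Lambda\ge3(N+4)\log p$ such that:
\begin{itemize}
\item[(i)] $p\varphi+\rho$ is p.s.h.\ on $U$, $|d\rho|_\theta\le cp$, and $\rho\le0$ on $\partial U$;
\item[(ii)] $\rho\le\Lambda+c$ on $U$, and $\rho\ge\Lambda-3|w|^2-c$ on $B(2\tau)$;
\item[(iii)] $\rho\le0$ on $Z\cap U$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\gamma$ with $1/(2+2\nu)<\gamma<1/(2+\beta)$, and set $r:=p^{-\gamma}$. By
\eqref{e:ident} and \eqref{e:hard}, there is a constant $\gamma'>0$ such that
$r/R\ge p^{\gamma'}$. Moreover, as $p\to\infty$, the quantities
\begin{equation}\label{e:small}
\frac r{\lambda_2},\qquad\frac{r^{2-\nu}}{\lambda_2},\qquad
\frac{pr^{2+2\nu}}{\lambda_2},\qquad\frac{\log p}{p\lambda_2r^2}
\end{equation}
tend to $0$ uniformly.

\smallskip\noindent
\emph{Step 1: a disc along which $\varphi$ is almost minimal.}
Write $z=(z_1,z')$. We may add a pluriharmonic function to $\varphi$. So by
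\eqref{e:schauder} we can assume that $\|\varphi\|_{\Cc^{2+\nu}}\le c$ and
$$\varphi=\sum\lambda_j|z_j|^2+C(z)+E_0(z),\qquad|dE_0|\le c|z|^{1+\nu}.$$
Here $C=0$ if $\nu<1$, and $C=\re\sum\varphi_{ij\bar l}(0)z_iz_j\ov z_l$ if $\nu>1$.
In the latter case, the part of $C$ of degree one in $(z',\ov z')$ is
$$\re\sum_{l\ge2}\Big(\varphi_{11\bar l}(0)\,z_1^2\ov z_l+2\varphi_{1l\bar1}(0)\,|z_1|^2z_l\Big).$$
By \eqref{e:gl2} with $j=1$, the $(i,l)$ entry of $H^{[1]}_z$ is at most
$c\sqrt{\lambda_i\lambda_l}\,|z|/R$ in modulus. Hence
\begin{equation}\label{e:cubic}
|\varphi_{11\bar l}(0)|\le c\sqrt{\lambda_1\lambda_l}/R,\qquad
|\varphi_{1l\bar1}(0)|\le c\lambda_1/R\le cR^{\beta-1}.
\end{equation}
Define $\Gamma=(\Gamma_2,\dots,\Gamma_n)$ by $\Gamma=0$ if $\nu<1$, and by
$\Gamma_l(z_1):=-\varphi_{11\bar l}(0)z_1^2/(2\lambda_l)$ if $\nu>1$. Then
$|\Gamma|\le c|z_1|^2/\lambda_2$. Put
$$v:=z'-\Gamma(z_1),\qquad U:=\{|z_1|<r,\ |v|<r\}.$$
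The domain $U$ is pseudoconvex. By \eqref{e:small}, it contains $\{|z|\le c_0R\}$, and
on $\ov U$ we have $|\Gamma|\le|z_1|$ and $|z|\le3r$. Completing the squares gives
$$\varphi=\sum_{l\ge2}\lambda_l|v_l|^2+\varphi_1(z_1)+E_1(z)$$
for some function $\varphi_1$. If $\nu<1$, then $E_1=E_0$. If $\nu>1$, then
$$|\nabla_{z'}E_1|\le c\big(|z'||z|+R^{\beta-1}|z_1|^2+|z|^{1+\nu}\big).$$
We have $|z'|\le|v|+cr^2/\lambda_2$ and $R\le r$. So by \eqref{e:small}, in both cases
$|\nabla_{z'}E_1|\le c(r|v|+r^{1+\nu})$ on $\ov U$. Set
$$D(z):=p\varphi(z)-p\varphi(z_1,\Gamma(z_1)),\qquad W(z):=p\sum_{l\ge2}\lambda_l|v_l|^2 .$$
Integrate $\nabla_{z'}E_1$ along the segment from $(z_1,\Gamma(z_1))$ to $z$. Using
\eqref{e:small} again, we get on $\ov U$
\begin{equation}\label{e:DW}
|D-W|\le cp\big(r|v|^2+r^{1+\nu}|v|\big)\le\tfrac12W+1 .
\end{equation}

\smallskip\noindent
\emph{Step 2: the function $\rho$.}
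Fix a smooth subharmonic function $G$ on $\C$, equal to $\log|t|$ for $|t|\ge1$. Then
$-c\le G\le0$ on the unit disc. With $a:=3(N+4)/\gamma'$, define
$$\Lambda:=a\log\frac r{c_0R}\ge3(N+4)\log p,\qquad
\rho(z):=\Lambda-aG\Big(\frac{z_1}{c_0R}\Big)-D(z)-1 .$$
Up to a constant, $p\varphi+\rho$ equals $p\varphi(z_1,\Gamma(z_1))-aG(z_1/c_0R)$, a
function of $z_1$ alone. Its first term is subharmonic, and its second term is harmonic
for $|z_1|>c_0R$. For $|z_1|\le c_0R$, the point $(z_1,\Gamma(z_1))$ has norm at most
$2c_0R$. So by \eqref{e:gl3},
$$\partial_1\dbar_1(p\varphi+\rho)\ge\frac{p\lambda_1}2-\frac c{R^2}=\frac{T^2/2-c}{R^2}\ge0$$
for $T_1$ large. Thus $p\varphi+\rho$ is p.s.h. The bound $|d\rho|_\theta\le cp$ follows
from $|d\varphi|+|d\Gamma|\le c$ and $1/R\le cp$.

By \eqref{e:DW}, $D+1\ge W/2\ge0$. This gives $\rho\le\Lambda+c$ on $\ov U$, and
$\rho\le0$ where $|z_1|=r$. Where $|v|=r$, we get
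$\rho\le c\log p-p\lambda_2r^2/2\le0$ by \eqref{e:small}. This proves (i) and the first
half of (ii).

On $B(2\tau)$ we have $|z_1|\le c_0R$, so $G(z_1/c_0R)\le0$. By \eqref{e:cubic} and
since $\eta<1/4$,
$$p\lambda_l|\Gamma_l|^2\le cp\lambda_1|z_1|^4/R^2=c|w_1|^4/T^2\le c .$$
Therefore $W\le2|w|^2+c$, and $D\le3|w|^2+c$ by \eqref{e:DW}. This completes (ii).

\smallskip\noindent
\emph{Step 3: proof of (iii).}
Suppose that $\rho(y)>0$ for a point $y\in V\cap U$, with $V$ null. We can take $y$
regular in $V$. By Cartan's theorem, there is a holomorphic function $g$ on
$\{|z|<r_0\}$ which vanishes on the singular set of $V$, with $g(y)\ne0$ and
$|g|\le1$ on $\ov U$. For small $\epsilon>0$, the function
$$\rho_\epsilon:=\rho+\epsilon\big(|z|^2+\log|g|^2\big)$$
is larger at $y$ than anywhere on $\partial U$. So its maximum on $V\cap\ov U$ is
attained at a point $y_1\in U$ with $g(y_1)\ne0$. This is a regular point of $V$. By
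\eqref{e:null}, there is $\xi\ne0$ tangent to $V$ at $y_1$ with $H_{y_1}(\xi)=0$. By
(i), the Levi form of $\rho_\epsilon$ at $\xi$ is at least
$-pH_{y_1}(\xi)+\epsilon|\xi|^2>0$. This is impossible at a maximum.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:key}]
Assume \eqref{e:hard}. We solve the $\dbar$-equation twice, first on $U$ and then on
$X\setminus Z$.

Take $Y=U$ and $\Psi=\rho/6+A|z|^2$ in \eqref{e:HD}, where the constant $A$ satisfies
$A\,\ddc|z|^2+\Ric\ge\theta$. By (i), $\ddc\rho\ge-\frac2\pi p\omega$, so
$\Theta\ge p\omega/2+\theta$. We obtain $u$ such that $\sigma:=\chi f\fr-u$ is
holomorphic on $U$. By (ii) and \eqref{e:tail},
$$\int_U|u|^2e^{(\Lambda-\rho)/3}dV_*\le ce^{-2\tau^2},\qquad
\int_U|\chi f\fr|^2e^{(\Lambda-\rho)/3}dV_*\le c .$$
Since $\rho\le\Lambda+c$ and $e^{-\Lambda/3}\le p^{-N-4}$, it follows that
\begin{equation}\label{e:two}
\int_U|u|^2dV_*\le ce^{-2\tau^2},\qquad
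\int_{U\cap\{\rho\le2\}}|\sigma|^2dV_*\le cp^{-N-4}.
\end{equation}

Let $\chi_1:=\chi_0\circ\rho$, where $0\le\chi_0\le1$ is a fixed smooth function equal
to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. By (i), $\chi_1$ has compact support
in $U$ and $|\dbar\chi_1|_\theta\le cp$. The function $\max(\rho,0)$, extended by zero
to $X$, is $cp$-Lipschitz. It vanishes on $Z$ by (iii), and it is at least $1$ on
$\supp\chi_1$. Hence $\dist(\supp\chi_1,Z)\ge1/(cp)$. Now \eqref{e:global} and
\eqref{e:two} give $s\in H^0(X,L^p)$ with
$$\|s-\chi_1\sigma\|_*^2\le c\,p^{N}\cdot p^2\cdot p^{-N-4}=cp^{-2}.$$
On $U$ we have $\chi_1\sigma-\chi f\fr=-(1-\chi_1)\sigma-u$, and outside $U$ this
difference is zero. So \eqref{e:two} and \eqref{e:hard} give
$$\|s-\chi f\fr\|_*\le c\big(p^{-1}+e^{-\tau^2}\big)\le cT^{-\alpha}.$$
Proposition~\ref{p:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
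Here $\beta=\alpha$, $\Sigma_p=b_0$, and $\mu$ is a constant multiple of
$p^{-\alpha/(2+\alpha)}$. We may assume $T_1\ge1$.

If $T\le T_1$, which includes the case $\lambda_1=0$, then \eqref{e:smallT} bounds the
error by $c\mu$. It also gives $\lambda_1\le c\mu$, whence
$\mu=M(p\mu)^{-\alpha/2}\le c(p\lambda_1)^{-\alpha/2}$.

If $T\ge T_1$, then Theorem~\ref{t:key} and \eqref{e:ident} bound the error by
$cM(p\lambda_1)^{-\alpha/2}$. This is at most $c\mu$, because $\lambda_1\ge\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:expansion}]
Here $\beta=2$, $T^2=p\lambda_1^2/M$ and $\mu=\lambda_1/T$. For $T\ge T_1$, the
statement is Theorem~\ref{t:key}. For $T\le T_1$, \eqref{e:smallT} and
\eqref{e:bjbound} give $p^{-n}P_p(x,x)\le c\lambda_1T^{-1}$ and
$|b_j|p^{-j}\le c\lambda_1T^{-2j}$. All these terms are at most $c\lambda_1T^{-\alpha}$.
\end{proof}

\section{Optimality of the estimates}\label{s:optimal}

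Let $X=(\Pb^1)^n$ and $L=\mathcal O(1,\dots,1)$. Let $\theta$ be the sum of the
Fubini--Study forms of the factors, each of mass $1$, and let $x$ be the origin.

\begin{proposition}\label{p:optimal}
Let $0<\alpha\le2$. There are $M,c>0$ such that for each $0\le\zeta\le1/2$, the bundle
$L$ has a metric with $\omega\ge\zeta\theta$, $|\omega|_\alpha\le M$,
$\lambda_1(x)=\zeta$ and
$$p^{-n}P_p(x,x)-b_0(x)\ge c^{-1}\min\big\{(\zeta p)^{-\alpha/2},\,p^{-\alpha/(2+\alpha)}\big\}
\qquad\text{for all }p\ge1 .$$
For $\alpha=2$, this metric is real analytic.
\end{proposition}

\begin{proof}
Use the Fubini--Study metric on the last $n-1$ factors. This multiplies the Bergman
kernel by $(p+1)^{n-1}\ge p^{n-1}$, so it is enough to treat $n=1$.

The function $t:=|z|^2/(1+|z|^2)$ pushes $\theta$ forward to the Lebesgue measure on
$[0,1]$. Let $D\ge\zeta$ be a function on $[0,1]$ with integral $1$ and $D(0)=\zeta$.
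Then $\omega:=D(t)\theta$ is the Chern form of a rotation invariant metric on
$\mathcal O(1)$. The monomials are orthogonal, and only the constant one is non-zero at
$x$. Its squared pointwise norm is proportional to $e^{-pg(t)}$, where
$$g(0)=0,\qquad g'(t)=\frac1{t(1-t)}\int_0^tD(t')\,dt' .$$
Hence $P_p(x,x)=1/I$ with $I:=\int_0^1e^{-pg}dt$. Since $\int_0^1pg'e^{-pg}dt=1$, we get
\begin{equation}\label{e:mean}
p^{-1}P_p(x,x)-\zeta=\int_0^1(g'-\zeta)\,\frac{e^{-pg}\,dt}I .
\end{equation}

Take $D(t)=\zeta+(1-\zeta)(1+\alpha/2)t^{\alpha/2}$. Then $|\omega|_\alpha$ is bounded
independently of $\zeta$, and
$$g'(t)=\frac{\zeta+(1-\zeta)t^{\alpha/2}}{1-t}\ge\zeta+\frac12t^{\alpha/2}.$$
The probability measure in \eqref{e:mean} has density at most $1/I$, so it gives mass at
least $1/2$ to $\{t\ge I/2\}$. Thus \eqref{e:mean} is at least $\frac14(I/2)^{\alpha/2}$.
Finally, let $t_0:=\min\{(\zeta p)^{-1},p^{-2/(2+\alpha)}\}\le1$. On $[0,t_0/2]$ we have
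$pg\le2p(\zeta t+t^{1+\alpha/2})\le2$. So $I\ge e^{-2}t_0/2$, and the result follows.
\end{proof}

\begin{remark}\rm
The factor $|\omega|_0^{n-1}|\omega|_\alpha$ in \eqref{e:zeta} cannot be replaced by
$|\omega|_0^{a}|\omega|_\alpha^{b}$ with $b<1$ or with $a+b<n$.

For the first claim, take $\zeta=1/2$, a large number $A$, and
$$D(t)=\tfrac12+At^{\alpha/2}\chi_0(A^{2/\alpha}t)+D_1(t).$$
Here $\chi_0\ge0$ is a fixed cut-off function equal to $1$ near $0$, and $D_1\ge0$ is the
multiple of a fixed bump function on $[1/2,3/4]$ for which $\int D=1$. Then
$|\omega|_0\le c$ and $|\omega|_\alpha\le cA$. We have $g'\ge\zeta$ everywhere and
$g'-\zeta\ge At^{\alpha/2}/2$ near $0$. As $p\to\infty$, the law of $\zeta pt$ under the
measure in \eqref{e:mean} tends to the exponential law. So the error is at least
$c^{-1}Ap^{-\alpha/2}$ for $p$ large.

For the second claim, take the metric of Proposition~\ref{p:optimal} with $\zeta=1/2$,
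and replace $(L,h)$ by $(L^l,h^l)$. The new lower bound for the curvature is
$\zeta'=l/2$, and both norms of the curvature are of order $l$. The error is at least
$c^{-1}l^n(\zeta'p)^{-\alpha/2}$.
\end{remark}

\end{document}
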